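\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem*{Theorem*}{Theorem}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand\bG{{\mathbb G}}
\newcommand\bR{{\mathbb R}}
\newcommand\bZ{{\mathbb Z}}
\newcommand\one{{\mathbf 1}}
\newcommand\dd{\,\mathrm{d}}
\newcommand\wt{\widetilde}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator*{\avg}{avg}

\title{Prescribed Symmetries of Finitely Forcible Graphons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
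Chirvasitu showed that every compact metrizable group is the automorphism group of a graphon. We show that the graphon can be taken finitely forcible and $\{0,1\}$-valued. In fact there are two fixed quantum graphs $H_0$, $H_1$ such that every compact metrizable group is the automorphism group of the unique minimizer of the density of $H_0+\lambda H_1$, for some $\lambda\in[0,1]$. The action can be prescribed as well: if a compact metrizable group $\bG$ acts on a graphon $\Gamma$, then $\Gamma$ embeds equivariantly, on a set of measure $1-\varepsilon$, in a finitely forcible graphon whose full automorphism group is $\bG$. This also strengthens the universality theorems of Cooper--Kr\'al'--Martins and Kr\'al'--Lov\'asz--Noel--Sosnovec. Consequently, the finitely forcible graphons with any given compact metrizable automorphism group are dense among all graphons.
\end{abstract}

\section{Introduction}

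A graphon $\Gamma=(X,W,\mu)$ is a symmetric measurable kernel $W\colon X^2\to[0,1]$ on a standard probability space. Finite simple graphs $F$ have densities
\[
t(F,\Gamma):=\int_{X^{V(F)}}\prod_{ab\in E(F)}W(x_a,x_b)\prod_{a\in V(F)}\mathrm{d}\mu(x_a),
\]
and graphons with the same densities are called \emph{weakly isomorphic}; see \cite{lov} for background. We are concerned with the graphons that solve extremal problems.

\begin{Definition}
A graphon is \emph{finitely forcible} \cite{ls-ff} if finitely many of its densities determine it up to weak isomorphism. A \emph{quantum graph} $H$ is a finite real linear combination of simple graphs, with $t(H,-)$ defined by linearity. A graphon is the \emph{unique minimizer} of $H$ if it minimizes $t(H,-)$ and all minimizers are weakly isomorphic to it.
\end{Definition}

Unique minimizers are clearly finitely forcible. The question addressed here is which symmetries they can have. It lies between two lines of earlier work, on prescribed groups and on prescribed substructures.
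\begin{itemize}\itemsep=0pt
\item Frucht \cite{frucht} realized all finite groups as automorphism groups of finite graphs, and Sabidussi \cite{sab} showed that one can demand various further properties of the graph.
\item The automorphism group of a graphon is compact and metrizable, by Lov\'asz and Szegedy \cite[Theorem 10]{ls-aut}. Chirvasitu \cite[Theorem 3.5]{chi} proved that all compact metrizable groups occur. His kernel is the distance function of a metric space supplied by Melleray \cite{mel}, and the construction gives no information on forcibility. Analogues for graphings are in \cite{chi2}.
\item Cooper, Kr\'al' and Martins \cite[Theorem 1]{ckm} embedded every graphon in a finitely forcible one, on a set of measure $1/14$, with one fixed family of forcing graphs.
\item Kr\'al', Lov\'asz, Noel and Sosnovec \cite[Theorem 2]{klns} raised $1/14$ to $1-\varepsilon$.
\end{itemize}
The last two results make no assertion about automorphisms. They pin down the embedded graphon by giving its vertices coordinates in $[0,1]$, which a symmetry-preserving construction has to avoid.

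Our strengthening of \cite[Theorem 3.5]{chi} is Corollary \ref{cor:frucht} below: a single one-parameter family of extremal problems already exhibits every possible group.

\begin{Theorem*}
There are quantum graphs $H_0$, $H_1$ with integer coefficients such that, for every compact metrizable group $\bG$, some $H_0+\lambda H_1$ with $\lambda\in[0,1]$ has a unique minimizer which is $\{0,1\}$-valued and has automorphism group $\bG$.
\end{Theorem*}

More generally, one can prescribe the group, almost all of the graphon, and the action on that part, all at once. The following abridges Theorem \ref{th:main}.

\begin{Theorem*}
Let a compact metrizable group $\bG$ act on a graphon $\Gamma$, and let $0<\varepsilon<1$. Then $\Gamma$ embeds equivariantly, on a set of measure $1-\varepsilon$, in a finitely forcible graphon with full automorphism group $\bG$. The forcing graphs depend only on $\varepsilon$.
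\end{Theorem*}

This contains both \cite[Theorem 3.5]{chi} and the embedding theorems of \cite{ckm,klns}, and the proof uses none of them. It does borrow ideas. Encoding a group by colored copies of itself is in the spirit of \cite{frucht}. Recognizing the parts of a graphon by their degrees, and then constraining rooted densities, is the method of \cite{gkv}. Storing countably many densities in the digits of one real number comes from \cite{ckm}, and sorting the vertices of a large part into finitely many degree classes from \cite{klns}. Two further borrowings are noted where they occur. The main new step is Proposition \ref{pr:color}, where coordinates are defined only relative to an arbitrary base vertex. That is enough to force the graphon, and it leaves exactly the symmetries in $\bG$.

\section{Preliminaries}\label{se:prel}

Probability spaces are standard Borel, with atoms allowed, and all functions are Borel. We write $T$ for the integral operator with kernel $W$, and $\deg:=T1$. The operator $T$ is self-adjoint and Hilbert--Schmidt on $L^2$, and $t(C_4,\Gamma)=\tr T^4$ \cite[Section 7.5]{lov}. To \emph{join} two points is to give the kernel the value $1$ on that pair.

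\begin{Definition}
A \emph{marked graphon} is a graphon with a countable (possibly empty) family of functions $u_i\colon X\to[0,1]$, its \emph{marks}. It is \emph{colored} if its marks are the indicators of a partition into non-null sets indexed by $\bZ_{\ge0}$.

A \emph{marked graph} is a finite simple graph with a monomial $M_a$ in the symbols $u_i$ at each vertex $a$. Its density is defined as before, with the extra factor $\prod_aM_a(x_a)$ in the integrand. Two graphons marked by the same index set are \emph{weakly isomorphic}, written $\approx$, if all marked graphs have the same density in both.
\end{Definition}

Leaving $n$ distinguished vertices (\emph{roots}) unintegrated gives a function on $X^n$. A finite linear combination of such rooted marked graphs is an \emph{$n$-ary expression}, and we use the same symbol for its value in a given marked graphon. Nullary expressions without marks are quantum graphs.

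An expression is \emph{loose} if no two roots are adjacent in any of its terms; this is automatic for $n\le1$. The product of an expression with a loose one is an expression, since gluing along the roots creates no multiple edges. Integrating out a variable also gives an expression. A \emph{constraint} is a condition equivalent to $C=0$ for a nullary expression $C$.

\begin{Lemma}\label{le:constr}
Let $h$ be a loose expression and $E$ the edge set of a simple graph on its roots. The following are constraints:
\begin{enumerate}[(a)]\itemsep=0pt
\item $h=0$ a.e.;
\item $h=0$ a.e.\ on the set where $W(x_a,x_b)>0$ for all $ab\in E$;
\item any finite conjunction of constraints $C_i=0$.
\end{enumerate}
\end{Lemma}
\begin{proof}
Use $\int h^2$, $\int h^2\prod_{ab\in E}W(x_a,x_b)$ and $\sum_iC_i^2$ respectively.
\end{proof}

\begin{Lemma}\label{le:borel}
Let $h=(h_1,\dots,h_s)$ be unary expressions, $F$ a simple graph on $\{1,\dots,n\}$, and $\Phi$ a locally bounded Borel function on $\bR^{sn}$. Then
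\[
\int_{X^n}\Phi\bigl(h(x_1),\dots,h(x_n)\bigr)\prod_{ab\in E(F)}W(x_a,x_b)\dd\mu^n
\]
takes the same value on weakly isomorphic marked graphons.
\end{Lemma}
\begin{proof}
Push the measure $\prod W(x_a,x_b)\dd\mu^n$ forward along $(h(x_1),\dots,h(x_n))$. The result has compact support, so it is determined by its moments. These are values of nullary expressions.
\end{proof}

\begin{Definition}
A marked graphon is \emph{twin-free} if $x\mapsto\bigl(W(x,-),(u_i(x))_i\bigr)$ is injective on a conull set, with $W(x,-)$ regarded as an element of $L^1$. Its \emph{automorphism group} then consists of the mod-$0$ automorphisms of $(X,\mu)$ preserving the kernel and all marks a.e., with the weak topology.
\end{Definition}

\begin{Remark}
A twin-free unmarked graphon is isomorphic mod $0$ to its purification \cite[Section 2.3]{ls-aut}. By \cite[Lemma 3.8 and Corollary 3.10]{chi}, the group just defined is therefore the automorphism group of \cite{ls-aut,chi}, which is an invariant of the weak isomorphism class.
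\end{Remark}

An \emph{action} of a compact metrizable group $\bG$ on a graphon is a Borel action on $X$ in which every element preserves $\mu$, and preserves $W$ a.e. It need not be faithful, and the graphon need not be twin-free. We use the standard fact that the induced representation on $L^p(X)$, $1\le p<\infty$, is strongly continuous.

\begin{Definition}
A (possibly marked) graphon is a \emph{binary extension of weight $w$} of $(X,W,\mu)$ if its underlying space contains $X$, its measure restricts to $w\mu$ there, and its kernel equals $W$ on $X^2$ and is $\{0,1\}$-valued elsewhere.
\end{Definition}

In the extensions built below, the kernel is $0$ on all new pairs not explicitly joined.

\section{Forcing prescribed symmetries}\label{se:main}

\begin{Theorem}\label{th:main}
For every $\varepsilon\in(0,1)$ there are quantum graphs $H_0$, $H_1$ with the following property. For every action of a compact metrizable group $\bG$ on a graphon $\Gamma$, there are $\lambda\in[0,1]$ and a twin-free graphon $\wt\Gamma$ such that
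\begin{enumerate}[(a)]\itemsep=0pt
\item $\wt\Gamma$ is the unique minimizer of $H_0+\lambda H_1$;
\item $\wt\Gamma$ is a binary extension of $\Gamma$ of weight $1-\varepsilon$;
\item the action extends to $\wt\Gamma$ and gives an isomorphism $\bG\cong\Aut(\wt\Gamma)$ of topological groups.
\end{enumerate}
\end{Theorem}

Fix $\delta$ with $(1-\delta)^3=1-\varepsilon$. We make three successive binary extensions of weight $1-\delta$. The first has the right group and is determined by small graphs, but has infinitely many colors. The second replaces the colors by finitely many marks and one real parameter. The third removes the marks.

\subsection{Coordinates relative to a vertex}

Call a colored graphon $\Delta$ \emph{$k$-determined} if $\Delta'\approx\Delta$ for every colored graphon $\Delta'$ in which all marked graphs with at most $k$ vertices have the same densities as in $\Delta$.

\begin{Proposition}\label{pr:color}
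If $\bG$ acts on $\Gamma$, then $\Gamma$ has a twin-free, $19$-determined, colored binary extension $\Delta$ of weight $1-\delta$, to which the action extends so as to give $\bG\cong\Aut(\Delta)$.
\end{Proposition}
\begin{proof}
\emph{Part 1: the construction.} Let $Y=\bigsqcup_{n\ge0}Y_n$, colored by $n$. Here $Y_0=X$ has mass $1-\delta$, and for $n\ge1$ the space $Y_n$ is a copy of $\bG$ with Haar measure of mass $2^{-n}\delta$. The group acts on $Y_0$ as given and on the other $Y_n$ by left translation.

For each $l\ne1$ take a countable family $\mathcal A_l$ of Borel subsets of $Y_l$, dense in its measure algebra. Choose a sequence $(\pi(n),A_n)_{n\ge2}$ with
\[
1\ne\pi(n)<n,\qquad A_n\in\mathcal A_{\pi(n)},
\]
in which every pair $(l,A)$ with $l\neq 1$ and $A\in\mathcal A_l$ occurs infinitely often. Choose also open neighborhoods $V_n$ of $1\in\bG$ with diameters tending to $0$. For $n\ge2$, join $z\in Y_n$
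\begin{itemize}\itemsep=0pt
\item to $x\in Y_1$ if $z\in xV_n$;
\item to $y\in Y_{\pi(n)}$ if $y\in zA_n$.
\end{itemize}
Each pair of colors is subject to at most one rule. This defines $\Delta$, whose kernel we again call $W$. It is $\bG$-invariant.

\emph{Part 2: relative coordinates.} Let $\kappa_n$ be the measure of $V_n\subseteq Y_n$. Consider the loose binary expressions
\begin{align*}
P_n(x,y)&:=\kappa_n^{-1}\one_{Y_1}(x)\one_{Y_{\pi(n)}}(y)\int_{Y_n}W(x,z)W(z,y)\dd z &&(n\ge2),\\
Q_n(x,y)&:=\kappa_{\pi(n)}^{-1}\one_{Y_1}(y)\int P_n(x,z)W(z,y)\dd z &&(\pi(n)\ge2).
\end{align*}
They are multiples of colored paths with at most two inner vertices. Let $\mathcal P$ be the countable set of all of them. For each $P\in\mathcal P$,
\begin{equation}\label{eq:rel}
P(x,y)=f_P(x^{-1}y)\qquad(x\in Y_1,\ y\in Y)
\end{equation}
with $f_P$ bounded and supported on one color. Explicitly,
\[
f_{P_n}=\avg_{v\in V_n}\one_{vA_n},\qquad f_{Q_n}=R_{\pi(n)}f_{P_n},\qquad\text{where}\quad (R_lf)(y):=\avg_{v\in V_l}f(yv),
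\]
and $R_l$ is regarded as a bounded operator $L^4(Y_l)\to L^4(Y_1)$.

As $n\to\infty$ along the indices with $(\pi(n),A_n)=(l,A)$, strong continuity gives $f_{P_n}\to\one_A$ in $L^4$. So the $f_{P_n}$ with $\pi(n)=l$ span a dense subspace of $L^4(Y_l)$. The closed span of the $f_{Q_n}$ therefore contains the range of each $R_l$, $l\ge2$. As $R_lf\to f$ for every $f\in L^4(\bG)$, that span is $L^4(Y_1)$. Thus the $f_P$ span a dense subspace of $L^4(Y)$. In particular they generate the $\sigma$-algebra mod $0$, and so separate the points of a conull set.

\emph{Part 3: automorphisms.} The number $f_P(y)=P(1,y)$ depends only on the color of $y$ and on $W(y,-)\in L^1$. Hence $\Delta$ is twin-free.

Any $\sigma\in\Aut(\Delta)$ satisfies $P(\sigma x,\sigma y)=P(x,y)$ a.e. By Fubini's theorem and \eqref{eq:rel}, there is $x\in Y_1$ with $\sigma x\in Y_1$ and
\[
f_P\bigl((\sigma x)^{-1}\sigma y\bigr)=f_P(x^{-1}y)\qquad\text{for all $P\in\mathcal P$ and a.e.\ }y.
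\]
Both arguments are measure-preserving functions of $y$, so they agree a.e. That is, $\sigma$ acts as the element $(\sigma x)x^{-1}\in\bG$. The continuous morphism $\bG\to\Aut(\Delta)$ is thus onto. It is injective because the action on $Y_1$ is free, and then a homeomorphism by compactness.

\emph{Part 4: mapping a competitor to $\Delta$.} Let $\Delta'$ be colored, with the same densities as $\Delta$ on at most $19$ vertices; primes refer to $\Delta'$. By \eqref{eq:rel} and invariance, in $\Delta$ we have
\begin{equation}\label{eq:mom}
\begin{aligned}
\int\prod_{i=1}^sP^{(i)}(x,y)\dd y&=\int\prod_{i=1}^sf_{P^{(i)}}\qquad(1\le s\le4),\\
\iint P(x,y)W(y,z)Q(x,z)\dd y\dd z&=\langle Tf_P,f_Q\rangle
\end{aligned}
\end{equation}
for all $x\in Y_1$ and $P^{(i)},P,Q\in\mathcal P$. Regard the right-hand sides as constant multiples of $\one_{Y_1}(x)$. Each identity then says that a unary expression $h$, whose terms have at most $10$ vertices, vanishes. The terms of $\int h^2$ have at most $19$ vertices, so $h=0$ a.e.\ in $\Delta'$ too. There are countably many identities, so we can fix $x'\in Y_1'$ at which all of them hold, with the same right-hand sides.

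By the case $s=2$, the assignment $Jf_P:=P'(x',-)$ extends to a linear isometry $J\colon L^2(Y)\to L^2(Y')$. By the case $s=4$ and density, $J$ is also isometric on $L^4(Y)$. H\"older's inequality then extends \eqref{eq:mom} to
\[
\int\prod_{i=1}^sJf_i=\int\prod_{i=1}^sf_i\quad(f_i\in L^4(Y),\ s\le4),\qquad J^*T'J=T.
\]
If $f$ is an indicator then $\int((Jf)^2-Jf)^2=\int(f^2-f)^2=0$, so $Jf$ is an indicator with the same integral. Disjoint sets go to disjoint sets, since $J$ preserves inner products. Thus $J$ gives a measure-preserving homomorphism of measure algebras. Such a homomorphism between standard spaces is induced by a point map \cite[Theorem 15.9]{kec}, so $Jf=f\circ\varphi$ for a measure-preserving $\varphi\colon Y'\to Y$. The color of $y$ is built into each $P(x,y)$, so $J$ maps $L^4(Y_l)$ into $L^4(Y_l')$. Hence $\varphi$ preserves colors.

\emph{Part 5: $\varphi$ preserves the kernel.} This is the $4$-cycle argument of \cite[Lemma 4]{klns}, attributed there to Dole\v{z}al et al.; see also \cite{ckm}. Let $(e_i)$ be an orthonormal eigenbasis for $T$ with eigenvalues $\lambda_i$, and complete $(Je_i)$ to an orthonormal basis by vectors $g_j$. Jensen's inequality for spectral measures gives
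\[
\tr (T')^4=\sum_i\langle (T')^4Je_i,Je_i\rangle+\sum_j\langle (T')^4g_j,g_j\rangle
\ge\sum_i\langle T'Je_i,Je_i\rangle^4=\sum_i\lambda_i^4=\tr T^4.
\]
The two ends are equal, being $C_4$-densities. By strict convexity $T'Je_i=\lambda_iJe_i$, and also $T'g_j=0$. So $T'=JTJ^*$, which means $W'(x,y)=W(\varphi x,\varphi y)$ a.e. Therefore $\Delta'\approx\Delta$.
\end{proof}

\subsection{Storing the colors in a tree}

A $19$-determined colored graphon is still described by infinitely many numbers. We write their binary digits on a rigid countable tree, on which polynomial identities can read them.

\begin{Proposition}\label{pr:tree}
There are an integer $r$ and nullary expressions $C$, $K$ in $r$ marks, depending only on $\delta$, with the following property. Every twin-free $19$-determined colored graphon $\Delta$ has a binary extension $(Z,W,\nu)$ of weight $1-\delta$ that admits markings
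\[
\Sigma_\theta=(Z,W,\nu;u_1,\dots,u_r),\qquad\theta\in[0,1),
\]
such that
\begin{enumerate}[(a)]\itemsep=0pt
\item $\Sigma_\theta$ is twin-free, and its automorphisms are those of $\Delta$, extended by the identity;
\item for some $\lambda_\theta\in[0,1]$, $\Sigma_\theta$ is the only solution of $C=0$, $K=\lambda_\theta$ up to weak isomorphism;
\item modulo $\bZ$, the function $u_1+\dots+u_r-\theta$ does not depend on $\theta$.
\end{enumerate}
\end{Proposition}
\begin{proof}
\emph{Part 1: the construction.} Put $k:=19$, and let $Y=\bigsqcup_{n\ge0}Y_n$ be the space of $\Delta$. Let $Z:=Y\sqcup N$, where $N=\bZ_{>0}$ and $\nu(\{n\})=2^{-n}\delta$. Enumerate all $k$-tuples of colors as $(n_1(j),\dots,n_k(j))$, with $j\in N$ odd, and put $S_j:=\bigcup_iY_{n_i(j)}$. Join every $n\in N$ to $2n$ and to $2n+1$, and join every odd $j$ to all of $S_j$.

The colors will not be marks. The first three marks are
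\[
e:=\one_N,\qquad m:=\sum_{n\in N}2^{-n}\one_{\{n\}},\qquad c:=\sum_{n\ge0}2^{-n}\one_{Y_n}.
\]
Let $\mathcal T$ be the finite set of pairs $\tau=(F,d)$, where $F$ is a simple graph on $\{1,\dots,s\}$ with $1\le s\le k$, and $d\in\{0,\dots,k-1\}^s$. For $\tau\in\mathcal T$ define the unary expression
\[
h_\tau(x):=\int\prod_{ab\in E(F)}W(y_a,y_b)\prod_{a=1}^sW(x,y_a)\bigl(1-e(y_a)\bigr)c(y_a)^{d_a}\dd y_1\cdots\mathrm{d}y_s.
\]
The data to be stored are the numbers in $[0,1]$
\[
a_i(j):=2^{-n_i(j)}\quad(1\le i\le k),\qquad a_\tau(j):=h_\tau(j)\quad(\tau\in\mathcal T),\qquad j\text{ odd}.
\]
The sequences $(2^lj)_{l\ge0}$, $j$ odd, partition $N$. So for each $\alpha\in\{1,\dots,k\}\sqcup\mathcal T$ there is $b_\alpha\colon N\to\{0,1\}$ with
\begin{equation}\label{eq:digits}
a_\alpha(n)=\sum_{l\ge0}2^{-l-1}b_\alpha(2^ln)
\end{equation}
for odd $n$. Use \eqref{eq:digits} to define $a_\alpha$ at even $n$ too. Then $2a_\alpha(n)=b_\alpha(n)+a_\alpha(2n)$ on $N$.

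Let $o$ be the indicator of the odd integers and $\rho$ that of $\{1\}\subset N$. Choose $b_*\colon N\to\{0,1\}$ with $\sum_n2^{-n}b_*(n)=\theta$. Call $b_\alpha,o,\rho,b_*$ the \emph{bits}, and list them as $b^{(1)},\dots,b^{(L)}$. Extend the bits and the $a_\alpha$ by $0$ on $Y$. The marks of $\Sigma_\theta$ are $e,m,c$, the $a_\alpha$, the bits, and the constant function $w:=\theta$.

Only $b_*$ and $w$ depend on $\theta$, and $b_*$ is integer-valued, so (c) holds. The marks $m$ and $c$ single out the points of $N$ and the sets $Y_n$. Conversely, the marks of $y\in Y$ and its neighbors in $N$ depend only on its color. This gives (a).

\emph{Part 2: the equations.} Define
\[
K:=\delta^{-1}\sum_{l=1}^L4^{-l}\int b^{(l)}m^{2L-1}.
\]
Its value on $\Sigma_\theta$ is
\begin{equation}\label{eq:code}
\lambda_\theta=\sum_{n\ge1}\sum_{l=1}^L4^{-(Ln+l)}b^{(l)}(n)\in[0,1].
\end{equation}
This is a base-$4$ expansion with digits $0$ and $1$, so it determines all $b^{(l)}(n)$.

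For $\iota\in\{0,1\}$ consider the loose expressions
\[
\ell_\iota(x,y):=2^\iota m(y)-m(x)^2,\qquad
q_\iota(x,y):=e(x)e(y)\,\ell_{1-\iota}(x,y)\,\ell_0(y,x)\,\ell_1(y,x),
\]
and note that $\ell_0q_0=\ell_1q_1$. Substituting $e(x)=e(y)=1$ and $m(y)=2^{-\iota}m(x)^2$ turns $q_\iota$ into a polynomial $\hat q_\iota(m(x))$. On $N^2$ we have $\ell_\iota(x,y)=0$ exactly when $y=2x+\iota$. The four relations $y=2x$, $y=2x+1$, $x=2y$, $x=2y+1$ are mutually exclusive. Hence $\hat q_\iota(2^{-n})\ne0$ for $n\in N$, and in $\Sigma_\theta$ the product $W(x,y)q_\iota(x,y)$ is non-zero exactly when $x\in N$ and $y=2x+\iota$.

It follows that $\Sigma_\theta$ satisfies the conditions below, understood a.e.\ and for all $\iota$, $\alpha$, $\tau$.
\begin{enumerate}[(T1)]\itemsep=0pt
\item $u^2=u$ for $u=e$ and for every bit $u$; $(1-e)u=0$ for $u=m$, $u=a_\alpha$ and every bit $u$; and $ec=0$, $\int e=\delta$, $w=\delta^{-1}\int b_*$.
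\item $\rho\cdot(m-\frac12)=0$ and $\int\rho=\delta/2$.
\item $\ell_0(x,y)q_0(x,y)=0$ where $W(x,y)>0$.
\item $\int W(x,y)q_\iota(x,y)\dd y=2^{-\iota}\delta\,m(x)^2\,\hat q_\iota(m(x))$.
\item $q_0(x_1,y)q_0(x_2,y)(u(x_1)-u(x_2))=0$ where $W(x_1,y)W(x_2,y)>0$, for every mark $u$.
\item $q_0(x,y)(2a_\alpha(x)-b_\alpha(x)-a_\alpha(y))=0$ where $W(x,y)>0$.
\item $e(x)(1-e(y))(1-o(x))=0$ and $e(x)(1-e(y))\prod_{i=1}^k(c(y)-a_i(x))=0$ where $W(x,y)>0$.
\item $o\cdot(h_\tau-a_\tau)=0$.
\end{enumerate}
By Lemma \ref{le:constr} these amount to one constraint $C=0$, independent of $\Delta$ and $\theta$.

To prove (b), let $\Sigma'$ be any solution of $C=0$, $K=\lambda_\theta$, with kernel $W'$ and measure $\nu'$. In $\Sigma'$ put
\[
N':=\{e=1\},\quad Y':=\{e=0\},\quad N_n':=N'\cap\{m=2^{-n}\},\quad Y_n':=Y'\cap\{c=2^{-n}\}.
\]

\emph{Part 3: recovering the tree.} By (T1) and (T2), $\nu'(N_1')\ge\delta/2$. By (T3), for a.e.\ $x\in N_n'$ the integrand in (T4) vanishes a.e.\ outside $N'_{2n+\iota}$. On that set $q_\iota(x,-)=\hat q_\iota(2^{-n})\ne0$. So (T4) says
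\begin{equation}\label{eq:child}
\int_{N'_{2n+\iota}}W'(x,y)\dd y=2^{-(2n+\iota)}\delta\qquad\text{for a.e.\ }x\in N_n'.
\end{equation}
Since $W'\le1$, induction gives $\nu'(N_n')\ge2^{-n}\delta$ for all $n\ge1$. As $\nu'(N')=\delta$, these are equalities and the $N_n'$ partition $N'$ mod $0$. Now \eqref{eq:child} forces $W'=1$ between $N_n'$ and $N'_{2n+\iota}$, and (T3) forces $W'=0$ on the rest of $N'\times N'$.

By (T5), every mark is a.e.\ constant on each $N_n'$. The value of $K$ on $\Sigma'$ is then given by the series \eqref{eq:code} in these constants, so the bits have the same values on $N_n'$ as at $n\in N$. By (T1), $w=\theta$. Iterating (T6) and using the boundedness of $a_\alpha$ yields \eqref{eq:digits}, so the $a_\alpha$ have the correct values too.

\emph{Part 4: recovering the colors.} Put $S_j':=\bigcup_iY'_{n_i(j)}$. By (T7), $W'$ vanishes on $N_n'\times Y'$ for even $n$, and on $N_j'\times(Y'\setminus S_j')$ for odd $j$. Condition (T8) for the one-vertex graph with $d=0$ gives
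\begin{equation}\label{eq:sj}
\int_{S_j'}W'(x,y)\dd y=\nu(S_j)\qquad\text{for a.e.\ }x\in N_j'.
\end{equation}
Constant tuples show that $\nu'(Y_n')\ge\nu(Y_n)$ for all $n$. As $\nu'(Y')=\nu(Y)$, these are equalities and the $Y_n'$ partition $Y'$ mod $0$. Then \eqref{eq:sj} forces $W'=1$ on $N_j'\times S_j'$. Let $\Delta'$ be the graphon induced on $Y'$, colored by the $Y_n'$.

Condition (T8) now says that
\[
\int_{(S_j')^s}\prod_{ab\in E(F)}W'(y_a,y_b)\prod_ac(y_a)^{d_a}
=\int_{S_j^s}\prod_{ab\in E(F)}W(y_a,y_b)\prod_ac(y_a)^{d_a}
\]
for all odd $j$ and $(F,d)\in\mathcal T$. On $S_j$ and $S_j'$ the mark $c$ takes the same set of at most $k$ values. By Lagrange interpolation, the indicator of each color there is a polynomial in $c$ of degree less than $k$, the same on both sides. Any $k$ colors occur together in some $S_j$. So every graph on at most $k$ vertices, with a color assigned to each vertex, has the same density in $\Delta'$ as in $\Delta$. Summing over colors, the same holds for all marked graphs on at most $k$ vertices. Since $\Delta$ is $k$-determined, $\Delta'\approx\Delta$.

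Finally, expand any density in $\Sigma'$ according to the cell $N_n'$ or $Y_n'$ containing each vertex. The masses of the cells, the marks on them, and the kernel on every pair of cells outside $Y'\times Y'$ are the same constants as in $\Sigma_\theta$. Each term is therefore a density in $\Delta'$ times the same coefficient as in the expansion for $\Sigma_\theta$. Hence $\Sigma'\approx\Sigma_\theta$.
\end{proof}

\subsection{Removing the marks}

Given $r$, fix $\beta>0$ and distinct $\gamma_0,\dots,\gamma_r\in(0,\beta/2)$ with $(r+1)\beta+2\sum_i\gamma_i=\delta$. Call a marked graphon $\Sigma=(Z,W,\nu;u_1,\dots,u_r)$ \emph{generic} if
\begin{equation}\label{eq:gen}
d(z):=(1-\delta)\int_ZW(z,-)\dd\nu+\beta\sum_{i=1}^ru_i(z)\notin\beta\bZ\qquad\text{for a.e.\ }z.
\end{equation}

\begin{Proposition}\label{pr:erase}
For nullary expressions $C$, $K$ in $r$ marks there are quantum graphs $\wt C$, $\wt K$ with the following property. Suppose $\Sigma$ is generic, twin-free, and the only solution of $C=0$, $K=\lambda$ up to weak isomorphism. Then $\Sigma$ has a twin-free unmarked binary extension $\wt\Gamma$ of weight $1-\delta$ such that
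\begin{enumerate}[(a)]\itemsep=0pt
\item $\wt\Gamma$ is the only solution of $\wt C=0$, $\wt K=\lambda$ up to weak isomorphism;
\item the automorphisms of $\wt\Gamma$ are those of $\Sigma$, extended by the identity.
\end{enumerate}
\end{Proposition}
\begin{proof}
\emph{Part 1: the construction.} Put $\psi(x):=\lceil x/\beta\rceil-x/\beta$ and $u_0:=\psi\circ d$. For $0\le i\le r$ add to $Z$ a copy $B_i$ of $[0,1]$, with uniform measure of mass $\beta$, and two atoms $p_i,s_i$ of mass $\gamma_i$ each. Join
\begin{itemize}\itemsep=0pt
\item $z\in Z$ to $t\in B_i$ if $t<u_i(z)$;
\item $p_i$ to all of $B_i$ and to $s_i$;
\item $s_i$ to itself.
\end{itemize}
Call the result $\wt\Gamma$; its twins will be merged in Part 4. We refer to $Z$, $B_i$, $\{p_i\}$, $\{s_i\}$ as its \emph{parts}.

\emph{Part 2: the equations.} A point $z\in Z$ has degree $d(z)+\beta u_0(z)$, which lies in the finite set $D:=\beta\bZ\cap[0,1]$. Also $\deg p_i=\beta+\gamma_i$ and $\deg s_i=2\gamma_i\in(0,\beta)$. So there is a polynomial $\chi_i$ equal to $1$ at $2\gamma_i$ and to $0$ on $D$, at all $\beta+\gamma_l$, and at $2\gamma_l$ for $l\ne i$.

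The unary expression $\xi_i:=\chi_i(\deg)$ is supported on $\{s_i\}\cup\bigcup_lB_l$, and the only edge within that set is the loop at $s_i$. Consequently, in $\wt\Gamma$,
\begin{equation}\label{eq:def}
\begin{gathered}
\one_{s_i}=\gamma_i^{-1}\xi_i\cdot T\xi_i,\qquad
\one_{p_i}=\gamma_i^{-1}T\one_{s_i}-\one_{s_i},\qquad
\one_{B_i}=\gamma_i^{-1}T\one_{p_i}-\one_{s_i},\\
\one_Z=1-\sum_i(\one_{s_i}+\one_{p_i}+\one_{B_i}),\qquad
u_i=\beta^{-1}\one_Z\cdot T\one_{B_i}.
\end{gathered}
\end{equation}
Read in order, these formulas define unmarked unary expressions that depend only on $\beta$ and the $\gamma_i$, and so make sense in every graphon. For a nullary expression $H$ in $r$ marks, let $H^\flat$ be the quantum graph obtained by substituting \eqref{eq:def} for the marks and giving every vertex of $H$ the weight $(1-\delta)^{-1}\one_Z$.

Put $\wt K:=K^\flat$, and let $\wt C=0$ be the conjunction of the following constraints.
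\begin{enumerate}[(E1)]\itemsep=0pt
\item The expressions $\one_Z,\one_{B_i},\one_{p_i},\one_{s_i}$ are idempotent, with integrals $1-\delta,\beta,\gamma_i,\gamma_i$.
\item Every pair of parts other than $\{Z,Z\}$ and the $\{Z,B_i\}$ has the edge density, $0$ or $1$, specified in Part 1.
\item $\one_Z\prod_{a\in D}(\deg-a)=0$.
\item For each $i$,
\[
\int_{Z^2\times B_i^2}W(z_1,t_1)\bigl(1-W(z_2,t_1)\bigr)W(z_2,t_2)\bigl(1-W(z_1,t_2)\bigr)=0.
\]
\item $C^\flat=0$.
\end{enumerate}
The graphon $\wt\Gamma$ satisfies these, and $\wt K=\lambda$.

\emph{Part 3: uniqueness.} Let $\Gamma'$ be another solution, with kernel $W'$. The expressions in (E1) sum to $1$, so they partition $\Gamma'$ into parts $Z',B_i',\dots$ of the correct masses. By (E2), $W'$ is the correct constant on all the pairs of parts listed there. Formula \eqref{eq:def} defines functions $u_i'\colon Z'\to[0,1]$. The graphon $\Sigma'$ induced on $Z'$ and marked by $u_1',\dots,u_r'$ satisfies $C=0$, $K=\lambda$, so $\Sigma'\approx\Sigma$.

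By Lemma \ref{le:borel}, the function $d'$ attached to $\Sigma'$ by \eqref{eq:gen} has the same distribution as $d$. So $d'\notin\beta\bZ$ a.e. By (E3), $d'+\beta u_0'\in\beta\bZ$ a.e. As $0\le u_0'\le1$, this forces $u_0'=\psi\circ d'$.

Next, (E4) is the usual condition for a threshold kernel (cf.\ \cite{dhj,ls-ff}); we recall the argument. For $z\in Z'$ let $\omega_z:=W'(z,-)|_{B_i'}\in L^2(B_i')$, and let $\Omega$ be the support of the distribution of $\omega_z$. By separability $\omega_z\in\Omega$ for a.e.\ $z$, and all elements of $\Omega$ are $[0,1]$-valued. By (E4) and continuity,
\[
\langle\omega,1-\eta\rangle\,\langle\eta,1-\omega\rangle=0\qquad\text{for all }\omega,\eta\in\Omega.
\]
Taking $\omega=\eta$ shows that $\Omega$ consists of indicators. The general case then shows that the corresponding sets are nested mod $0$. Hence
\begin{equation}\label{eq:min}
\int_{B_i'}\prod_{a=1}^nW'(z_a,t)\dd t=\beta\min_au_i'(z_a)\qquad\text{for a.e.\ }(z_a)\in (Z')^n,
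\end{equation}
with the empty minimum equal to $1$.

Now expand $t(F,\Gamma')$ according to the part containing each vertex of $F$. Integrate out the vertices outside $Z'$, using the constant blocks and \eqref{eq:min}. Each term becomes an integral over $\Sigma'$ of the form in Lemma \ref{le:borel}, with $h=(d,u_1,\dots,u_r)$ and with the same $\Phi$ as in the corresponding term for $\wt\Gamma$. So $t(F,\Gamma')=t(F,\wt\Gamma)$, proving (a).

\emph{Part 4: twins and automorphisms.} The neighborhoods of the points $t\in B_i$ are nested, so two of them agree mod $0$ exactly when the degrees agree. The degree is non-increasing and right-continuous in $t$, so there is a least $t^*\in B_i$ with the same degree as $t$. Replace the measure on $B_i$ by its pushforward along $t\mapsto t^*$. The old kernel is a.e.\ the pullback of the new one, so the weak isomorphism class and \eqref{eq:def} are unaffected. The degree is now injective on a conull subset of each $B_i$.

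The value of an unmarked unary expression at $x$ depends only on $W(x,-)\in L^1$. Off a null set, twins therefore lie in the same part and have the same degree and the same values $u_i$. As $\Sigma$ is twin-free, so is $\wt\Gamma$.

An automorphism of $\wt\Gamma$ preserves every unary expression a.e. It thus preserves the parts, is the identity outside $Z$, and restricts on $Z$ to an automorphism of $\Sigma$. Conversely, an automorphism of $\Sigma$ preserves $d$ and hence $u_0$, so its extension by the identity preserves the kernel of $\wt\Gamma$. This proves (b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
Take $r,C,K$ from Proposition \ref{pr:tree}, then $\wt C,\wt K$ from Proposition \ref{pr:erase}, and set
\[
H_0:=\wt C^2+\wt K^2,\qquad H_1:=-2\wt K.
\]
These depend only on $\varepsilon$.

Given an action of $\bG$ on $\Gamma$, let $\Delta$ be as in Proposition \ref{pr:color} and $\Sigma_\theta$ as in Proposition \ref{pr:tree}. Let $d_\theta$ be the function \eqref{eq:gen} for $\Sigma_\theta$. By Proposition \ref{pr:tree}(c), $d_\theta\equiv d_0+\beta\theta$ modulo $\beta\bZ$. The sets $\{d_\theta\in\beta\bZ\}\subseteq Z$, $\theta\in[0,1)$, are thus pairwise disjoint, and all but countably many are null. Fix $\theta$ with $\Sigma_\theta$ generic, put $\lambda:=\lambda_\theta$, and let $\wt\Gamma$ be the graphon given by Proposition \ref{pr:erase}.

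It is a binary extension of $\Gamma$ of weight $(1-\delta)^3=1-\varepsilon$. Extension by the identity gives topological isomorphisms $\bG\cong\Aut(\Delta)\cong\Aut(\Sigma_\theta)\cong\Aut(\wt\Gamma)$, compatible with the action on $\Gamma$. Finally, every graphon $\Gamma'$ satisfies
\[
t(H_0+\lambda H_1,\Gamma')=t(\wt C,\Gamma')^2+\bigl(t(\wt K,\Gamma')-\lambda\bigr)^2-\lambda^2\ge-\lambda^2,
\]
with equality exactly when $\Gamma'\approx\wt\Gamma$.
\end{proof}

\section{Groups of extremal graphons}\label{se:cons}

We first record the statement about abstract groups.

\begin{Corollary}\label{cor:frucht}
There are quantum graphs $H_0$, $H_1$ with integer coefficients such that the following conditions on a topological group $\bG$ are equivalent:
\begin{enumerate}[(a)]\itemsep=0pt
\item $\bG$ is compact and metrizable.
\item $\bG$ is the automorphism group of a graphon.
\item $\bG$ is the automorphism group of a $\{0,1\}$-valued graphon which is the unique minimizer of $H_0+\lambda H_1$ for some $\lambda\in[0,1]$.
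\end{enumerate}
\end{Corollary}
\begin{proof}
(c) $\Rightarrow$ (b) is trivial, and (b) $\Rightarrow$ (a) is \cite[Section 3.1 and Theorem 10]{ls-aut}. For (a) $\Rightarrow$ (c), apply Theorem \ref{th:main} with $\varepsilon=7/8$ to the trivial action on the one-point graphon with zero kernel. Here $\delta=1/2$, and we may take $\beta$, the $\gamma_i$ and the polynomials $\chi_i$ rational. Then $H_0$ and $H_1$ have rational coefficients, and we multiply both by a common denominator.
\end{proof}

At the other extreme, one may start from a graphon and choose which of its symmetries to keep. Applying Theorem \ref{th:main} to the natural action gives the following.

\begin{Corollary}
Let $\Gamma$ be a pure graphon in the sense of \cite{ls-aut}, let $\bG\le\Aut(\Gamma)$ be closed, and let $0<\varepsilon<1$. Then $\Gamma$ has a finitely forcible binary extension $\wt\Gamma$ of weight $1-\varepsilon$ for which restriction to $\Gamma$ is an isomorphism $\Aut(\wt\Gamma)\cong\bG$. \qed
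\end{Corollary}

Moreover, every group occurs in every open set of graphons.

\begin{Corollary}
For every compact metrizable group $\bG$, each graphon is a limit of finitely forcible $\{0,1\}$-valued graphons with automorphism group $\bG$.
\end{Corollary}
\begin{proof}
Finite simple graphs, regarded as $\{0,1\}$-valued graphons, are dense \cite[Chapter 11]{lov}. Let $\bG$ act trivially on such a $\Gamma$. The graphon $\wt\Gamma$ of Theorem \ref{th:main} is $\{0,1\}$-valued and satisfies
\[
|t(F,\wt\Gamma)-t(F,\Gamma)|\le1-(1-\varepsilon)^{|V(F)|}
\]
for every simple graph $F$. Now let $\varepsilon\to0$.
\end{proof}

\begin{Remark}
Neither of the two dependences left in Theorem \ref{th:main} can be removed. A real parameter is needed, because countably many extremal problems have only countably many unique minimizers, while the groups $\prod_{p\in S}\bZ/p$, for sets $S$ of primes, are pairwise non-isomorphic. And the forcing graphs must depend on $\varepsilon$ even when symmetry is ignored, as shown in \cite{klns}.
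\end{Remark}

\end{document}
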